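# The gyration radius distribution and the elastic entropy of random trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the exact counting of ideal random trees from their composition to their spatial size. For general functionality weights and in any dimension we obtain: (i) all moments of the square gyration radius of Gaussian trees with any finite number of nodes, (ii) the universal distributions for large trees and for the whole crossover from linear chains, each determined uniquely by explicit moments, and (iii) the entropy lost by swelling a Gaussian tree, with its exact prefactor, up to sizes proportional to the number of nodes.

*Introduction* – Trees of fluctuating connectivity are standard models for randomly branching polymers and double-folded rings [1–4]. Van der Hoek, Rosa and Everaers [5] used Prüfer codes to count ideal trees of $N$ nodes by composition and to compute their mean-square gyration radius, $\langle R_g^2\rangle$. The counting has since been carried over to rings [6]. For the distribution $P(R_g^2)$, Ref. [5] relied on sampling. It found a family of crossover curves ending in a master curve of relative variance $\approx0.13$.

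Here we calculate how the conformations are distributed over $R_g$. The answer is known for linear chains [7] and, in terms of eigenvalues, for one tree of fixed connectivity [8,9]. For fluctuating connectivity, Flory theory gives a swelling free energy $\sim(R_g^4/N)^{1/3}$ with an undetermined prefactor [3,4].

The closest rigorous results concern the limit $N=\infty$, Aldous' integrated super-Brownian excursion [10]. Bousquet-Mélou and Janson [11] found a recursion from which its moments of $R_g^2$ follow in one dimension, and its large deviations were studied in Refs. [12,13]. We treat finite trees in any dimension as well as the crossover, and we solve for the swelling entropy explicitly. Proofs are given in the Supplemental Material (SM).

*Trees, weights and bonds* – A node of functionality $f$ carries a weight $a_f\ge0$. We assume that $a_1,a_2>0$, that $a_f>0$ for some $f\ge3$, and that the function $\phi$ below is entire. Prüfer counting gives the partition function of labelled trees $\mathcal G$,
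$$Z_N=\sum_{\mathcal G}\prod_{i}a_{f_i}=(N-2)!\,[u^{N-2}]\,\phi(u)^N,\qquad \phi(u)=\sum_{f\ge1}\frac{a_f\,u^{f-1}}{(f-1)!},\tag{1}$$
where $[u^n]$ extracts a coefficient. The exponential generating functions of a branch, and of a backbone node with its side branches, are
$$T(w)=w\,\phi(T),\qquad A(w)=w\,\phi'(T).\tag{2}$$
Two branches form a tree with one oriented, marked bond, so $[w^N]T^2=2(N-1)Z_N/N!$. Define $\tau>0$, $w_c$ and $v$ by
$$\tau\phi'(\tau)=\phi(\tau),\qquad w_c=\tau/\phi(\tau),\qquad v=\tau^2\phi''(\tau)/\phi(\tau).\tag{3}$$
The ensemble of Ref. [5] has $\phi=1+u+\gamma u^2$ with $\gamma=e^{\beta\mu}/2$. There $v=2\lambda$, where $\lambda=(2+\gamma^{-1/2})^{-1}$ is the branching parameter of that work.

The bond vectors $\vec b_e$ in $d$ dimensions are independent and identically distributed, with isotropic covariance and mean square $b^2$. They are either Gaussian, or bounded and symmetric, as on the FCC lattice. Where $b$ is not displayed we set $b^2=d$. We write $X=R_g^2/\langle R_g^2\rangle$.

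*Trees in a harmonic trap* – A harmonic trap acts separately on $R_g^2$ and on the centre of mass, and it preserves the recursive structure of Eq. (2). Introduce a variable $t$ and the operators
$$\Delta=4tD^2+2dD,\qquad D=\partial_t-w\partial_w .$$
Let $V=T+\sum_{k\ge1}\epsilon^kV_k(t,w)$ be the formal solution of
$$e^{-\epsilon\Delta}V=w\,\phi(V).\tag{4}$$
Each $V_k$ is a polynomial in $t$ and follows from its predecessors by finitely many differentiations and algebraic operations. For Gaussian bonds and every $N\ge2$ we find (Sec. S1)
$$\sum_{k\ge0}\frac{(-2\epsilon N)^k}{k!}\langle R_g^{2k}\rangle=\frac{\{w\,\phi(V)\,V\}_N}{[w^N]T^2}.\tag{5}$$
The linear operation $\{\cdot\}_N$ is defined by $\{t^jG(w)\}_N=(d/2)_j\,N^{-j}[w^N]G$, with $(a)_j=a(a+1)\cdots(a+j-1)$.

After multiplication by $Z_N$, each order of Eq. (5) is a polynomial identity in the $a_f$. Its coefficients therefore give all moments at fixed composition as well.

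*Exact variance* – The first two moments can be written out for all the bond distributions above. With $\dot T=w\partial_wT$, $\ddot T=w\partial_w\dot T$ and $\chi=\langle|\vec b|^4\rangle/b^4$,
$$\frac{\langle R_g^2\rangle}{b^2}=\frac{N-1}{N^2}\frac{[w^N]\dot T^2}{[w^N]T^2},\tag{6}$$
$$\frac{\langle R_g^4\rangle}{b^4}=\frac{N-1}{N^4\,[w^N]T^2}\,[w^N]\left(\chi\ddot T^2+\frac{2A}{1-A}\Big((N\dot T-\ddot T)^2+\frac2d\ddot T^2\Big)\right).\tag{7}$$
Eq. (6) is Kramers' theorem [14] in the form used in Ref. [5]. Eq. (7) is its analogue for two cuts.

*The master curve* – Let $\alpha_{k,j}=(3k-1)/2+j$. Set $C_{0,0}=-1$, and $C_{k,j}=0$ unless $0\le j\le k$. For $k\ge1$ define
$$\begin{aligned}2C_{k,j}={}&\sum_{i=1}^{k-1}\sum_lC_{i,l}C_{k-i,j-l}+(j+1)(4j+2d)\,C_{k-1,j+1}\\&+(8j+2d)\,\alpha_{k-1,j}C_{k-1,j}+4\,\alpha_{k-1,j-1}\alpha_{k-1,j}C_{k-1,j-1}.\end{aligned}\tag{8}$$
For fixed weights and $N\to\infty$ (Sec. S2),
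$$\langle R_g^{2k}\rangle\simeq k!\,M_k\Big(\frac N{2v}\Big)^{k/2},\qquad M_k=2\sqrt\pi\sum_{j=0}^k\frac{(-1)^j(d/2)_j\,C_{k,j}}{\Gamma(\alpha_{k,j})}.\tag{9}$$
Moreover, $X$ converges in distribution to the *unique* law on $[0,\infty)$ with moments $k!M_k/M_1^k$. This law depends only on $d$, which proves the universality of the master curve.

The first three orders give $M_1=d\sqrt\pi/2$ and
$$\langle X^2\rangle=\frac{16}{5\pi}\Big(1+\frac1{3d}\Big),\qquad\langle X^3\rangle=\frac{797d^2+822d+376}{240\pi d^2}.\tag{10}$$
In $d=3$ the relative variance is $32/(9\pi)-1=0.1318$ and the skewness is $1.68$. The limit $\langle X^2\rangle$ can also be assembled from Janson's moments of the Wiener index [15] and the mean-field asphericity of lattice animals [16].

*From linear to branched* – Now take the ensemble of Ref. [5] and let $N\to\infty$ with $2\lambda N\to\Lambda\in[0,\infty)$. Put $D=\partial_t+\partial_p$ in $\Delta$. Let $U=\sum_k\epsilon^kU_k(t,p)$ solve
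$$(p-\epsilon\Delta)\,U=1+\tfrac14\Lambda^2U^2,\qquad U_0=\frac2{p+S},\qquad S=\sqrt{p^2-\Lambda^2}.\tag{11}$$
Then $R_g^2/N$ converges in distribution to the unique law with moments
$$\sum_{k\ge0}\frac{(-2\epsilon)^k}{k!}\lim\frac{\langle R_g^{2k}\rangle}{N^k}=\frac{\mathcal I[U^2]}{\mathcal I[U_0^2]},\qquad\mathcal I[t^jG]=(d/2)_j\oint\frac{dp}{2\pi i}\,e^pG(p).\tag{12}$$
The contour surrounds $[-\Lambda,\Lambda]$. Every moment is a finite expression in hyperbolic functions and modified Bessel functions $I_n=I_n(\Lambda)$. In particular,
$$\frac{\langle R_g^2\rangle}{Nb^2}\to\frac{\sinh\Lambda-2I_1}{2\Lambda I_2},\tag{13}$$
$$\frac{\langle R_g^4\rangle}{N^2b^4}\to\frac{2I_0+\frac13\Lambda I_1+\frac1{15}\big(1+\frac2d\big)\Lambda I_3-\cosh\Lambda-\Lambda^{-1}\sinh\Lambda}{\Lambda^2I_2}.\tag{14}$$
The function $U_0$ and Eq. (13) belong to the de Gennes–Daoud–Joanny theory [1,2]. Eq. (12) extends that theory to the full distribution.

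*Entropy of swollen trees* – A tension $F$ multiplies the weight of each Gaussian backbone bond by $e^{F^2/2}$. The resulting free-energy gain per node, $g(F)$, is defined by
$$e^{F^2/2}A\big(w_ce^{-g(F)}\big)=1.\tag{15}$$
For the ensemble of Ref. [5] one has $(1-A)^2=(1-w)^2-4\gamma w^2$, and Eq. (15) becomes
$$(1-e^{-g})\big(1-(1-4\lambda)e^{-g}\big)=\big(1-e^{-F^2/2}\big)^2 .$$

Take fixed weights and Gaussian bonds. Let $N\to\infty$ with $R/N^{1/4}\to\infty$ and $R/N$ bounded. We prove in Secs. S3 and S4 that the entropy change on imposing $R_g\ge R$ is
$$\frac{\Delta S}{k_B}\equiv\log\mathrm{Prob}(R_g\ge R)=-(1+o(1))\,N\,\Phi(R/N).\tag{16}$$
The function $\Phi(r)$ is parametrized by the tension $F_0$ at the centre of the backbone:
$$r^2=\frac{B_+}{B_-^3},\qquad\Phi=\frac{3B_+}{B_-}-g(F_0),\qquad B_\pm=\int_0^{F_0}\big(g(F_0)-g(F)\big)^{\pm1/2}dF.\tag{17}$$
For $N^{1/4}\ll R\ll N$ this fixes the prefactor of the Flory free energy,
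$$-\frac{\Delta S}{k_B}\simeq\left(18\,\omega^4\,\frac{v\,d^2R^4}{Nb^4}\right)^{1/3},\qquad\omega=\int_0^1\frac{du}{\sqrt{1-u^4}}=\frac{\Gamma(1/4)^2}{4\sqrt{2\pi}}.\tag{18}$$
Eq. (16) holds however slowly $R/N^{1/4}$ grows. It therefore also gives the tail of the master curve,
$$-\log\mathrm{Prob}(X\ge x)\simeq\left(\tfrac32\sqrt\pi\,\omega^2d\,x\right)^{2/3}\qquad(x\to\infty).\tag{19}$$
In $d=3$ the right-hand side is $5.73\,x^{2/3}$.

*Validation* – We compare with the published FCC data at $\beta\mu=0$ (Table S1 of Ref. [5], with $b=1$).

| Quantity | This work | Sampled in Ref. [5] |
|---|---|---|
| $\langle R_g^2\rangle$, $N=4$ | $39/64=0.609$ | $0.611\pm0.002$ |
| $\mathrm{var}(R_g^2)$, $N=4$ | $163/4096=0.0398$ | $0.039\pm0.001$ |
| $\langle R_g^2\rangle$, $N=2^{20}$ | $838.4$ (leading order) | $839\pm3$ |
| $\mathrm{var}(X)$, $N\ge2^{10}$ | $0.1318$ (limit) | $0.129$ to $0.138$ |

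For $d=1$, both moments in Eq. (10) agree with the recursion of Ref. [11]. Eqs. (13) and (14) give the linear-chain value $\langle X^2\rangle=1+4/(5d)$ as $\Lambda\to0$, and the value in Eq. (10) as $\Lambda\to\infty$. Inserting $g=F^2/2$ in Eq. (17) gives $\Phi=\pi^2r^2/2$, the cost of exciting the lowest Rouse mode of a linear chain.

*Discussion and conclusions* – We have determined the gyration radius distribution of ideal trees at finite $N$, in the large-tree limit and across the crossover. We have also obtained the elastic entropy that Flory theory estimates.

The distributions are specified through their moments, and we have no closed form for their densities. Eq. (16) is proved for Gaussian bonds, while Eq. (19) also applies to lattice trees because they share the master curve. The sharp asymptotics for compressed trees, $R_g\ll N^{1/4}$, is not addressed here.

---

# Supplemental Material

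The constants $c,C>0$ may change from line to line, and $\asymp$ means that a ratio is bounded above and below. We use three published results for fixed weights.

**(a) Singularity analysis** [17, Chap. VI]. $T$ is analytic in a disc of radius larger than $w_c$, slit along $[w_c,\infty)$. Near $w_c$ it is a convergent series in $\sqrt p$, where $w=w_ce^{-p}$:
$$T=\tau\big(1-\sqrt{2p/v}+\dots\big),\qquad 1-A=\sqrt{2vp}+\dots$$
Elsewhere on $|w|\le w_c$ one has $|A|<1$. For functions analytic in such a domain, a term $p^{-\alpha}$ contributes $w_c^{-N}N^{\alpha-1}/\Gamma(\alpha)$ to $[w^N]$ at leading order. A remainder $O(p^{-\alpha})$ contributes $O(w_c^{-N}N^{\alpha-1})$. In particular, $Z_Nw_c^N/N!\asymp N^{-5/2}$.

**(b) Heights** [18]. A critical Galton–Watson tree of finite variance, conditioned on $n$ nodes, has height at least $h$ with probability at most $Ce^{-ch^2/n}$. Cutting a random bond of our tree leaves, given their sizes, two such trees. Hence its graph diameter $\mathcal D$ obeys $\mathrm{Prob}(\mathcal D\ge\ell)\le Ce^{-c\ell^2/N}$.

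**(c) Local limit theorem** [19, §50]. Let $W_\ell$ be the sum of $\ell$ independent masses with $\langle e^{-pW_1}\rangle=A(w_ce^{-p})$. They are aperiodic and, by (a), attracted to the one-sided $1/2$-stable law. Thus $\ell^2\,\mathrm{Prob}(W_\ell=m)-\psi_{1/2}(m/\ell^2)\to0$ uniformly in $m$. The density $\psi_{1/2}$ is bounded, continuous and positive on $(0,\infty)$.

## S1. MOMENTS AT FINITE $N$

### A. All moments

Rescale lengths by $\sqrt{2\epsilon}$, so that integration over one bond acts as $e^{\epsilon\nabla^2}$. Give a node at $\vec y$ the factor $w=ze^{-t}$, with $t=|\vec y|^2$. On functions of $t$ and $w$, the Laplacian equals $\Delta$.

Let $u(\vec y)$ generate the branches whose first node is at $\vec y$, and put $V=e^{\epsilon\Delta}u$. Removing the first node gives $u=w\phi(V)$, which is Eq. (4).

The trap energy is $2\epsilon NR_g^2+N|\vec y_{\rm cm}|^2$. Joining two branches and integrating out the centre of mass gives
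$$[z^N]\int uV\,d^dy=(\pi/N)^{d/2}\,\big\langle e^{-2\epsilon NR_g^2}\big\rangle\,[w^N]T^2 .$$
The coefficient of $z^n$ in $u$ or $V$ is a finite sum of Gaussians $c(\epsilon)e^{-h(\epsilon)t}$, with $c,h$ analytic at $\epsilon=0$ and $h(0)=n$. We may therefore expand in $\epsilon$ under the integral. Eq. (5) then follows from
$$(N/\pi)^{d/2}\int t^je^{-Nt}\,d^dy=(d/2)_j\,N^{-j}.$$

At order $\epsilon^k$, Eq. (4) reads
$$(1-A)V_k=w\,[\epsilon^k]\,\phi\Big(\sum_{i<k}\epsilon^iV_i\Big)-\sum_{i=1}^k\frac{(-\Delta)^i}{i!}V_{k-i}.\tag{S1}$$
Since $w\partial_wT=T/(1-A)$, each $V_k$ is a polynomial in $t$, $w$, $T$, the $\phi^{(i)}(T)$ and $1/(1-A)$. Its degree in $t$ is at most $k$. As $w=T/\phi(T)$, the required coefficients follow from Lagrange's formula, $[w^N]G(T)=N^{-1}[u^{N-1}]G'(u)\phi(u)^N$.

### B. Two cuts

For a given tree [8,9],
$$R_g^2=\sum_{e,e'}K_{ee'}\,\vec b_e\cdot\vec b_{e'}.\tag{S2}$$
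Here $K_{ee'}$ is the covariance of the events that a random node lies beyond $e$ and beyond $e'$.

If $e$ cuts off $n$ nodes, then $K_{ee}=n(N-n)/N^2$. For $e\ne e'$, $|K_{ee'}|=nn'/N^2$, where $n,n'$ are the sizes of the two outer parts. Averaging the square of Eq. (S2) over the bonds gives
$$b^4\Big(\chi\sum_eK_{ee}^2+\sum_{e\ne e'}\big(K_{ee}K_{e'e'}+\tfrac2dK_{ee'}^2\big)\Big).$$
Trees with one marked bond are generated by $T^2/2$. Trees with an ordered pair of distinct marked bonds are generated by $T\cdot\frac A{1-A}\cdot T$. A factor $n$ acts on the corresponding $T$ as $w\partial_w$. Division by $Z_N/N!$ gives Eqs. (6) and (7).

## S2. LIMIT DISTRIBUTIONS

### A. Large trees

Put $V=\tau(1-\psi)$ and $w=w_ce^{-p}$, so that $D=\partial_t+\partial_p$. Eq. (4) becomes
$$1-e^{-\epsilon\Delta}\psi=e^{-p}\big(1-\psi+\tfrac v2\psi^2+O(\psi^3)\big).$$
By Eq. (S1) and (a), each order in $\epsilon$ is a polynomial in $t$ whose coefficients are Laurent series in $\sqrt p$.

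Assign degree $1$ to $t$ and $p$, and degree $3/2$ to $\epsilon$. Then $\epsilon\Delta$ raises the degree by $1/2$, and $1-A$ has leading degree $1/2$. By induction on the order in $\epsilon$, all terms of $\psi$ have degree at least $1/2$. Those of degree exactly $1/2$ solve
$$\tfrac v2\psi^2=p+\epsilon\Delta\psi .$$
Write this leading part as
$$\psi=-\sqrt{2/v}\,\sum_{k,j}\big(-\epsilon\sqrt{2/v}\big)^k(-t)^j\,C_{k,j}\,p^{-\alpha_{k,j}} .$$
Eq. (8) then follows from
$$\Delta(t^jp^{-\alpha})=j(4j-4+2d)\,t^{j-1}p^{-\alpha}-(8j+2d)\alpha\,t^jp^{-\alpha-1}+4\alpha(\alpha+1)\,t^{j+1}p^{-\alpha-2}.$$

Next, $w\phi(V)V=\tau^2(1-2\psi)$ up to terms of degree at least $1$. By (a), a term of order $\epsilon^k$ and degree $s$ contributes $O(w_c^{-N}N^{3k/2-s-1})$ to $\{\cdot\}_N$. Only $s=1/2$ survives at leading order, and Eq. (5) gives Eq. (9).

The values needed for Eq. (10), listed in increasing $j$, are
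$$2C_{1,j}=(d,\;1),\qquad 8C_{2,j}=(5d^2+4d,\;26d+32,\;49),$$
$$8C_{3,j}=(15d^3+38d^2+32d,\;194d^2+662d+644,\;1077d+2788,\;2450).$$
They give $M_2=2d(3d+1)/15$ and $M_3=\sqrt\pi\,(797d^3+822d^2+376d)/11520$.

### B. Crossover

For $\phi=1+u+\gamma u^2$ we have
$$1-A=\sqrt{(1-w)^2-4\gamma w^2},\qquad T=\frac{2w}{(1-w)+(1-A)}.$$
For small $\gamma$, each $V_k$ is thus analytic outside the cut joining the points $w=1/(1\pm2\sqrt\gamma)$. At infinity it grows at most like a power of $w$ that depends only on $k$. For large $N$, Cauchy's integral for $[w^N]$ can therefore be moved onto a loop around the cut.

Substitute $w=e^{-p/N}$, $t\to t/N$, $\epsilon\to\epsilon/N^2$ and $V=NU$. The loop can be taken as $|p|=\Lambda+1$, and $[w^N]G=N^{-1}\oint e^pG\,dp/(2\pi i)$. Eq. (4) becomes
$$N\big(e^{p/N}e^{-\epsilon\Delta/N}-1\big)U=1+\gamma N^2U^2 .$$
Here $\gamma N^2\to\Lambda^2/4$, while $T/N\to U_0$ and $N(1-A)\to S$ locally uniformly in $|p|>\Lambda$.

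By induction, every order of $U$ converges in the same sense, together with its derivatives, to the solution of
$$SU_k=\Delta U_{k-1}+\tfrac14\Lambda^2\sum_{i=1}^{k-1}U_iU_{k-i}.$$
This is Eq. (11). Since $w\phi(V)V/N^2\to U^2$, Eq. (5) becomes Eq. (12).

The same contour turns Eqs. (6) and (7) into
$$\frac{\mathcal I[U_0'^2]}{\mathcal I[U_0^2]}\qquad\text{and}\qquad\frac{2\,\mathcal I\big[\big((U_0'+U_0'')^2+\frac2dU_0''^2\big)/S\big]}{\mathcal I[U_0^2]}.$$
We have $U_0'=2(1-p/S)/\Lambda^2$ and $U_0''=2/S^3$. The standard inverse Laplace transforms give
$$\mathcal I[U_0^2]=\frac{8I_2}{\Lambda^2},\qquad\mathcal I[U_0'^2]=\frac{4(\sinh\Lambda-2I_1)}{\Lambda^3},\qquad\mathcal I\Big[\frac{U_0''^2}S\Big]=\frac{4I_3}{15\Lambda^3},$$
$$\mathcal I\Big[\frac{U_0'^2}S\Big]=\frac{4(2I_0+\Lambda I_1-2\cosh\Lambda)}{\Lambda^4},\qquad\mathcal I\Big[\frac{U_0'U_0''}S\Big]=\frac{2(\Lambda\cosh\Lambda-\sinh\Lambda)}{\Lambda^5}-\frac{4I_1}{3\Lambda^3}.$$
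Eqs. (13) and (14) follow, with $\Lambda=0$ understood as a limit.

### C. Uniqueness and lattice bonds

For Gaussian bonds, diagonalize $K$ and apply Minkowski's inequality. For a given tree, the $k$th moment of $R_g^2$ is then at most $(2k-1)!!\,(d\,\mathrm{tr}K)^k$. Also $\mathrm{tr}K\le\mathcal D/2\le N/2$.

With (b), the limiting moments $m_k$ are therefore at most $C^kk^{3k/2}$ for large trees. In the crossover they are at most $C^kk^k$. In both cases Carleman's condition on the half-line, $\sum_km_k^{-1/(2k)}=\infty$, holds. The moments thus determine the limit, and their convergence implies convergence in distribution.

For bounded symmetric bonds, expand the $k$th power of Eq. (S2). A term can differ from its Gaussian value only if every bond occurs an even number of times and some bond occurs at least four times. Since $K_{ee'}^2\le K_{ee}K_{e'e'}$ and $K_{ee}\le1/4$, these terms sum to at most $C_k(1+\mathrm{tr}K)^{k-1}$. By Jensen's inequality their average is $O(\langle R_g^2\rangle^{k-1})$, so the limits are unchanged.

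## S3. THE OPTIMAL SHAPE OF A SWOLLEN TREE

### A. Local free energy

Let $\kappa(p)=-\log A(w_ce^{-p})$. It is increasing and concave. By (a) it is a series in $\sqrt p$ starting with $\sqrt{2vp}$. At large $p$ it equals $p+O(1)$, because $a_2>0$. Hence
$$\kappa(p)\le p+C\sqrt p\qquad(p\ge0).\tag{S3}$$

Eq. (15) states that $\kappa(g(F))=F^2/2$. Thus $g$ is even and strictly convex, and $g'(F)/F=1/\kappa'(g)$ is nondecreasing for $F>0$. Also $g\simeq F^4/(8v)$ at small $F$ and $g\simeq F^2/2$ at large $F$. Define
$$J(q)=\sup_F\big(Fq-g(F)\big),\qquad\Phi(r)=\min\Big\{\int_0^1J(x')\,ds:\ \int_0^1x\,ds=0,\ \int_0^1x^2ds\ge r^2\Big\}.\tag{S4}$$
For $a\ge1$ we have $g(aF)\ge a^2g(F)$. Therefore
$$J(aq)\le a^2J(q),\qquad qJ'(q)\le2J(q),\qquad\Phi(ar)\le a^2\Phi(r).\tag{S5}$$
The function $mJ(y/m)=\sup_F(Fy-mg(F))$ is nonincreasing in $m$.

### B. Solution of the variational problem

Since $J$ is convex and grows quadratically, a minimizer exists and saturates the constraint. Replacing $x'$ by $|x'|$ cannot decrease the variance, so we take $x$ nondecreasing.

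With $F=J'(x')$, the Euler–Lagrange equations are
$$x'=g'(F),\qquad F'=-\theta x,\qquad F(0)=F(1)=0 .$$
Here $\theta r^2=\int Fx'\,ds>0$. The quantity $g(F)+\theta x^2/2=g(F_0)$ is conserved. As $F\ge0$, the tension rises once from $0$ to $F_0$ and returns symmetrically.

Integrating $1$ and $x^2$ with $ds=|dF|/\sqrt{2\theta(g(F_0)-g(F))}$ gives $\theta=2B_-^2$ and $r^2=B_+/B_-^3$. Furthermore,
$$\Phi=\int\big(Fx'-g(F)\big)\,ds=\tfrac32\theta r^2-g(F_0).$$
This is Eq. (17). $B_+$ increases with $F_0$, and $B_-$ is nonincreasing because $g'(F)/F$ is nondecreasing. Hence $r$ determines $F_0$ uniquely.

As $F_0\to0$,
$$B_-\simeq\frac{\omega\sqrt{8v}}{F_0},\qquad B_+\simeq\frac{2\omega F_0^3}{3\sqrt{8v}},\qquad\Phi\simeq\frac{F_0^4}{8v}\simeq(18\,\omega^4v\,r^4)^{1/3}.$$
For bounded $r$ we therefore have $F_0\asymp r^{1/3}$ and $\Phi\asymp r^{4/3}$.

Finally, $F$ is concave in $s$, so $F\ge2F_0\min(s,1-s)$. The mean slopes $q_k$ of $x$ on $n$ equal intervals consequently satisfy
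$$c_nr\le q_k\le Cr,\tag{S6}$$
with $C$ independent of $n$.

### C. Branched shapes are never cheaper

We adapt the classical rearrangement argument for metric graphs [20]. Place a finite tree on a line, with point masses at its vertices. Spread a mass $m_e>0$ evenly between the ends of each edge $e$, whose extension is $y_e$. If the total mass is $\tilde N$ and the standard deviation is $\rho$, then
$$\sum_em_eJ(y_e/m_e)\ge\tilde N\,\Phi(\rho/\tilde N).\tag{S7}$$

To see this, consider a gap of width $y$ and mass $m$ between consecutive vertex positions. The tree is connected, so some edge $e$ covers the gap, and $m\ge m_ey/|y_e|$. Hence
$$mJ(y/m)\le\frac y{|y_e|}\,m_eJ(y_e/m_e).$$
The gaps assigned to $e$ have total width at most $|y_e|$. The sum of $mJ(y/m)$ over all gaps is thus at most the left-hand side of Eq. (S7).

That sum equals $\tilde N\int J(x')\,ds$, where $x$ is the centred quantile function of the mass distribution, divided by $\tilde N$. This profile is admissible in Eq. (S4) with $r=\rho/\tilde N$, which proves Eq. (S7).

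## S4. PROOF OF EQ. (16)

Put $r=R/N$, $H=N\Phi(r)$ and $L=\sqrt{NH}$. Then $H\to\infty$, $H\asymp Nr^{4/3}$ and $LH\asymp R^2$. Fix a small $\delta>0$. Constants without a subscript do not depend on $\delta$.

### A. Counting marked trees

Mark an ordered tuple of $M\ge2$ distinct nodes, and call the subtree they span the *skeleton*. Its *junctions* are the marks and its own branch points. They are joined by $E$ *strands*, with $M-1\le E\le2M-3$. Strand $e$ has $\ell_e\ge0$ interior nodes and end-to-end vector $\vec y_e$. Its interior nodes and their side branches have total mass $m_e$.

The junctions can be connected in finitely many shapes. These have no symmetries, because all their leaves are marked. A junction with $k$ strands is generated by $w\phi^{(k-1)}(T)$, which is finite at $w_c$. An interior node is generated by $A$, and $A(w_c)=1$. Hence, for any property $\mathcal P$,
$$\langle\#\text{ tuples with }\mathcal P\rangle=\frac{N!}{w_c^NZ_N}\sum_{\rm shapes}c_{\rm shape}\sum_{\{\ell_e\}}\mathrm{Prob}_0(\mathcal P,\ \text{total mass}=N).\tag{S8}$$
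Under $\mathrm{Prob}_0$, the masses carried by the skeleton nodes are independent, and those of interior nodes are distributed as $W_1$. The $\vec y_e$ are independent Gaussians of variance $\ell_e+1$ per component. The constants $c_{\rm shape}$ do not depend on $N$, and the prefactor is $\asymp N^{5/2}$.

### B. Upper bound

By (b), choose $C_1\ge2$ with $\mathrm{Prob}(\mathcal D>C_1L)\le Ce^{-H}$. From now on assume $\mathcal D\le C_1L$. Let $M\ge4$ be a sufficiently large multiple of $C_1/\delta^2$, and set $\eta=\delta/(MC_1^2)$.

*Step 1: coarse graining.* List the nodes in depth-first order. Mark one node in each of $M$ consecutive blocks of length $\lfloor N/M\rfloor$. This gives $\lfloor N/M\rfloor^M$ markings.

Deleting the junctions leaves pieces attached by at most two bonds. Each piece consists of at most three unmarked runs of the list. For large $N$ it therefore has at most $6N/M$ nodes.

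Move each piece onto one adjacent junction, and let $R_0$ be the new gyration radius. Then $R_g\le R_0+|\xi|/\sqrt N$, where $\xi$ is the vector of all displacements.

Given the marked tree, $\xi$ is Gaussian. Its covariance is block diagonal over pieces and Cartesian components, with entries at most $\mathcal D$. The covariance thus has norm at most $6N\mathcal D/M$ and trace at most $dN\mathcal D$. Gaussian concentration gives
$$\mathrm{Prob}\big(|\xi|/\sqrt N\ge\sqrt{d\mathcal D}+s\big)\le e^{-Ms^2/(12\mathcal D)} .$$
Take $s=\delta R/2$ and note that $\mathcal D=o(R^2)$. Up to probability $e^{-H}$, the event $R_g\ge R$ then implies $R_0\ge(1-\delta)R$.

*Step 2: a deterministic cost.* Let $\hat\ell_e=\ell_e-\lceil\eta\ell_e\rceil$, and let $\hat W_e$ be the mass carried by the first $\hat\ell_e$ interior nodes of strand $e$. Define
$$G_e=\sup_{p\ge0}\big(\hat\ell_e\kappa(p)-p\hat W_e\big)\ge0,\qquad Q_0=\sum_e\frac{|\vec y_e|^2}{2(\ell_e+1)},\qquad Q=Q_0+\sum_eG_e .$$
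We claim that $R_0\ge(1-\delta)R$ implies $Q\ge(1-C\delta)H$. We may assume $Q\le H$.

$R_0^2$ is the sum of one and the same quadratic form over the $d$ components of the $\vec y_e$. Its top eigenvector, relative to the form $Q_0$, gives scalar extensions $y_e$ with the same $Q_0$ and a gyration radius of at least $R_0$. These satisfy $\sum_ey_e^2\le2C_1LH\le CC_1R^2$.

Spread each $m_e$ evenly along its strand. This changes the gyration radius by at most
$$\Big(\sum_em_ey_e^2/N\Big)^{1/2}\le(CC_1/M)^{1/2}R\le\delta R .$$
Then increase $m_e$ to $\tilde m_e=m_e+1+\eta N$. The total mass is at most $(1+\delta)N$, and adding mass cannot reduce the moment of inertia. Eqs. (S7) and (S5) yield
$$\sum_e\tilde m_eJ(y_e/\tilde m_e)\ge(1-C\delta)H.\tag{S9}$$

To bound this sum from above, put $n_e=\ell_e+1-\hat\ell_e\le\eta\ell_e+2$. Every node has mass at least one, so $\tilde m_e\ge\hat W_e+n_e+\eta N$. For $F\ge0$ and $p=g(F)$, we have $F^2/2=\kappa(p)$. Eq. (S3) then gives
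$$\begin{aligned}F|y_e|-\tilde m_eg(F)&\le\frac{y_e^2}{2(\ell_e+1)}+(\ell_e+1)\kappa(p)-\tilde m_ep\\&\le\frac{y_e^2}{2(\ell_e+1)}+G_e+Cn_e\sqrt p-\eta Np .\end{aligned}$$
The last two terms total at most $Cn_e^2/(\eta N)$. Maximize over $F$ and sum over $e$. The left-hand side of Eq. (S9) is at most
$$Q+CM\eta C_1^2H+o(1)\le Q+C\delta H ,$$
which proves the claim.

*Step 3: probability of the cost.* Under $\mathrm{Prob}_0$, Chernoff's bound gives $\mathrm{Prob}_0(G_e\ge s)\le e^{-s}$, because $G_e$ is a nonincreasing function of $\hat W_e$. Thus $\langle e^{(1-\eta)G_e}\rangle_0\le1/\eta$. Also $\langle e^{(1-\eta)Q_0}\rangle_0=\eta^{-dE/2}$. By independence,
$$\mathrm{Prob}_0\big(Q\ge(1-C\delta)H\big)\le C_\delta\,e^{-(1-\eta)(1-C\delta)H}.$$

At least $\eta\sum_e\ell_e$ interior nodes do not enter $Q$. Condition on everything except their masses. By (c), the total mass then equals $N$ with probability at most $C_\delta(1+\sum_e\ell_e)^{-2}$. Since $E\ge3$, the sum of this factor over all $\ell_e\le C_1L$ is at most $C_\delta L^{E-2}\le C_\delta L^{2M-5}$.

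Average over the markings of Step 1 and apply Eq. (S8):
$$\mathrm{Prob}(R_g\ge R)\le Ce^{-H}+C_\delta\,N^{5/2-M}L^{2M-5}\,e^{-(1-C\delta)H}.$$
The prefactor $N^{5/2-M}L^{2M-5}$ equals $H^{M-5/2}=e^{o(H)}$. This proves the upper bound.

### C. Lower bound

Take $n$ to be a sufficiently large multiple of $1/\delta$. Let $q_1,\dots,q_n$ be the slopes in Eq. (S6), and set
$$F_k=J'(q_k),\qquad p_k=g(F_k),\qquad m=(1-\delta)N/n,\qquad\ell_k=\lfloor m/\kappa'(p_k)\rfloor .$$
At fixed $n$, we have $p_k\asymp r^{4/3}$ and $\ell_k\asymp L$. Since $g'(F)=F/\kappa'$, we also have $\ell_kF_k\le mq_k$, with ratio tending to one.

Tilt the law of $W_{\ell_k}$ by $e^{-p_kW}$. Its mean becomes $m(1+O(1/L))$ and its variance becomes $\ell_k|\kappa''(p_k)|=O(N^2/H)$. Chebyshev's inequality and removal of the tilt give
$$\mathrm{Prob}_0\big(|W_{\ell_k}-m|\le mH^{-1/4}\big)\ge e^{p_km-\ell_k\kappa(p_k)-o(H)} .$$

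Now apply Eq. (S8) with two marked leaves. Require their strand to consist of these $n$ segments, followed by one of $\ell_0\in[\sqrt N,2\sqrt N]$ nodes that carries the remaining mass $\simeq\delta N$. By (c), the last requirement has probability at least $c_\delta/N$.

A tree admits at most $N^2$ markings, so the powers of $N$ combine to $N^{-2}N^{5/2}N^{1/2}N^{-1}=1$. Trees with such a strand therefore have probability at least
$$\exp\Big(m\sum_kp_k-\mathcal E-o(H)\Big),\qquad\mathcal E=\sum_k\ell_k\kappa(p_k)=\tfrac12\sum_k\ell_kF_k^2 .$$

On such a tree consider a one-dimensional trial conformation. Give one strand bond per node of segment $k$ the length $F_k$, and all other bonds length zero. Up to a translation, the nodes of segment $k$ lie within $CR/n+o(R)$ of $(1-\delta)Nx(s)$ for $s$ in the $k$th interval. The trial gyration radius is thus $\rho\ge(1-C\delta)R$.

By Eq. (S2), the top eigenvalue of $K$ is at least $\rho^2/(2\mathcal E)$. Keeping only this Gaussian mode,
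$$\mathrm{Prob}(R_g\ge R\mid\mathcal G)\ge e^{-(1+C\delta)\mathcal E-o(H)} .$$
Jensen's inequality gives $m\sum_kJ(q_k)\le H$. With Eq. (S5) this implies $\mathcal E\le H$. Moreover,
$$2\mathcal E-m\sum_kp_k\le m\sum_k\big(F_kq_k-g(F_k)\big)=m\sum_kJ(q_k)\le H .$$
Hence $\mathrm{Prob}(R_g\ge R)\ge e^{-(1+C\delta)H-o(H)}$. Letting $\delta\to0$ in the two bounds proves Eq. (16).

### D. Tail of the master curve

Let $x_n\to\infty$ be continuity points of the limit law. Choose $N_n$ so large that $x_n/N_n^{3/2}\to0$ and that $\mathrm{Prob}(X\ge x_n)$ at size $N_n$ is within $e^{-x_n}$ of its limit.

Apply Eq. (18) with $R^2=x_n\langle R_g^2\rangle\simeq x_nd\sqrt{\pi N_n/(8v)}$. The error $e^{-x_n}$ is negligible on the scale $e^{-Cx_n^{2/3}}$, so Eq. (19) holds along $x_n$. Monotonicity extends it to all $x\to\infty$.
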